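\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\inte}{{\rm int}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\title[The $L_p$ dual Minkowski problem for $p\geq 1$]{The $L_p$ dual Minkowski problem for $p\geq 1$:\\ the endpoint and the position of the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky and Fodor solved the existence part of the $L_p$ dual Minkowski problem for $p>1$ and $q>0$. We treat the endpoint $p=1$ without symmetry. For every $q>1$, Minkowski's two classical conditions are sufficient, and they are necessary if the problem is to be solvable with respect to every centered ellipsoid. For the Euclidean ball, we determine how far the centroid of the measure can move before solvability is lost, up to a constant factor (a logarithmic one for finitely many $q$). For $1<p<q$, we find the optimal bound on the Hausdorff dimension of the set where a solution meets its supporting hyperplanes through the origin. We also prove strict convexity for densities bounded away from zero and infinity, which B\"or\"oczky and Fodor left open for $q>n$.
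\end{abstract}

\maketitle

\section{Introduction}

This paper carries the existence theorem of B\"or\"oczky and Fodor \cite{BoF19} for the $L_p$ dual Minkowski problem to the endpoint $p=1$, and sharpens its conclusion for $p>1$.

We work in $\R^n$, $n\geq 2$, with origin $o$, scalar product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^n$ and unit sphere $S^{n-1}$. Hausdorff measures are denoted by $\HH^d$, Lebesgue measure by $|\cdot|$, and orthogonal projection to $e^\bot$ by $X|e^\bot$. Convex bodies have non-empty interior. Those containing $o$ form the class $\KK^n_o$, and those containing $o$ in the interior form $\KK^n_{(o)}$. We write $h_K$ for the support function of $K$, $\nu=\nu_K$ for its almost everywhere defined exterior unit normal, and $N(K,x)$ for the normal cone at $x$. Integrals over $\partial K$ are taken with respect to $\HH^{n-1}$. A star body $Q\in\mathcal{S}^n_{(o)}$ has a positive continuous radial function $\varrho_Q$, and $\|x\|_Q=\min\{\lambda\geq0:x\in\lambda Q\}$. Our reference for convexity is Schneider \cite{Sch14}.

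Let $\MM$ be the set of finite Borel measures on $S^{n-1}$ that are not concentrated on a closed hemisphere, with the weak topology. A measure $\mu$ is \emph{centered} if
$$
b=b(\mu)=\int_{S^{n-1}}u\,d\mu(u)
$$
vanishes. By the theorem of Minkowski, Alexandrov, Fenchel and Jessen, a finite Borel measure is the surface area measure of a convex body exactly when it is centered and is not concentrated on a great subsphere. The body is unique up to translation. We call these two requirements \emph{Minkowski's conditions}.

The dual curvature measures were introduced by Huang, Lutwak, Yang, Zhang \cite{HLYZ16} and Lutwak, Yang, Zhang \cite{LYZ18}. For $q>0$, $Q\in\mathcal{S}^n_{(o)}$ and $K\in\KK^n_o$, they are given by
\begin{equation}\label{Cq}
\widetilde C_q(K,Q,\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}\langle x,\nu_K(x)\rangle\,\|x\|_Q^{q-n}
\end{equation}
(see \cite[Lemma~6.1]{BoF19}). The $L_p$ dual Minkowski problem of \cite{LYZ18} asks which measures have the form $\widetilde C_{p,q}(K,Q,\cdot)=h_K^{-p}\,\widetilde C_q(K,Q,\cdot)$ with $K\in\KK^n_{(o)}$. For $K\in\KK^n_o$, let $\Xi_K$ be the set of points of $K$ lying in a supporting hyperplane through $o$.

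\begin{theoremA}[B\"or\"oczky, Fodor \cite{BoF19}]
If $Q\in\mathcal{S}^n_{(o)}$, $p>1$, $q>0$, $p\neq q$ and $\mu\in\MM$, then some $K\in\KK^n_o$ satisfies
\begin{equation}\label{weak}
d\widetilde C_q(K,Q,\cdot)=h_K^p\,d\mu\qquad\mbox{and}\qquad\HH^{n-1}(\Xi_K)=0.
\end{equation}
If $p>q$, one can take $K\in\KK^n_{(o)}$.
\end{theoremA}

For $p>1$, a \emph{solution} will mean a $K\in\KK^n_o$ satisfying \eqref{weak}. The work closest to Theorem~A is the following.
\begin{itemize}
\item The case $q=n$ is due to Chou, Wang \cite{ChW06} and Hug, Lutwak, Yang, Zhang \cite{HLYZ05}. For Orlicz and centro-sectional analogues, see Gardner, Hug, Xing, Ye \cite{GHXY20} and B\"or\"oczky, Liu, You \cite{BLY26}.
\item For $Q=B^n$, Chen, Li \cite{ChL21} obtain generalized solutions for $p>0$; see also Lu, Pu \cite{LuP21} for $0<p<1$. When $q\neq n$, the generalized equation is the first one in \eqref{weak}. It carries no information on the set $\{h_K=0\}$, and does not imply $\widetilde C_{p,q}(K,B^n,\cdot)=\mu$.
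\item For even measures, the case $p=1$ is covered by Huang, Zhao \cite{HuZ18} if $Q=B^n$. Other weights are considered by Livshyts \cite{Liv19}, Kryvonos, Langharst \cite{KrL23} and Langharst, Liu, Tang \cite{LLT24}.
\end{itemize}

At $p=1$ the measure in question is the weighted surface area measure
\begin{equation}\label{C1q}
\widetilde C_{1,q}(K,Q,\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}\|x\|_Q^{q-n}.
\end{equation}
If $q>1$, this formula defines a finite measure for every convex body $K$. Unless $q=n$, the measure is not translation invariant, and it need not be centered. Nevertheless, Minkowski's existence theorem holds for all $q>1$.

\begin{theorem}\label{endpoint}
Let $q>1$, and let $\mu$ be a finite Borel measure on $S^{n-1}$.
\begin{description}
\item[(i)] If $\mu$ satisfies Minkowski's conditions, then for every $Q\in\mathcal{S}^n_{(o)}$ there is a convex body $K$ with $\widetilde C_{1,q}(K,Q,\cdot)=\mu$.
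\item[(ii)] The measure $\mu$ satisfies Minkowski's conditions if and only if for every ellipsoid $Q$ centered at $o$ there is a $K\in\KK^n_{(o)}$ with $\widetilde C_{1,q}(K,Q,\cdot)=\mu$.
\end{description}
\end{theorem}
\noindent{\bf Remark. } If $q\neq n$, one cannot require $o\in K$ in (i); see Example~\ref{outside}.\\

For the single body $Q=B^n$ and $q\neq n$, some non-centered measures are admissible as well. To say which, let $\mu$ be a measure not concentrated on a great subsphere, and consider the zonoid with support function $\sigma(x)=\int|\langle u,x\rangle|\,d\mu(u)$. Let $\sigma_1\geq\ldots\geq\sigma_n>0$ be the semi-axes of its John ellipsoid, let $e_1,\ldots,e_n$ be corresponding orthonormal directions, and put $b_k=\langle b,e_k\rangle$. We define $\sigma_s$ for real $s$ by interpolating $\log\sigma_s$ linearly between consecutive integers, with $\sigma_s=\sigma_1$ for $s\leq1$ and $\sigma_s=\sigma_n$ for $s\geq n$. Set
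$$
\gamma_k=\min\left\{\sigma_k,\ \sigma_q,\ \frac{\sigma_q\,\sigma_{q-1}}{\sigma_k}\right\},\qquad
\Lambda=\begin{cases}1+\log(\sigma_1/\sigma_n)&\mbox{if }q\in\{2,\ldots,n+1\},\\ 1&\mbox{otherwise.}\end{cases}
$$

\begin{theorem}\label{criterion}
For $q>1$, $q\neq n$, there are $c,C>0$ depending only on $n,q$ such that the following hold for every finite Borel measure $\mu$ not concentrated on a great subsphere.
\begin{description}
\item[(i)] If $|b_k|\leq c\,\gamma_k/\Lambda$ for all $k$, then $\mu=\widetilde C_{1,q}(K,B^n,\cdot)$ for some $K\in\KK^n_{(o)}$.
\item[(ii)] Let $\mu=\widetilde C_{1,q}(K,B^n,\cdot)$ for some $K\in\KK^n_o$. If $q<n$, assume also that $|b_k|\leq c\,\sigma_k$ for all $k$. Then $|b_k|\leq C\Lambda\gamma_k$ for all $k$.
\end{description}
\end{theorem}

To see what this says for an arbitrary $\mu$, let $\mu_e$ be its even part. Let $t(\mu)$ be the supremum of those $t\in[0,1]$ for which the problem is solvable in $\KK^n_{(o)}$ for all measures $(1-s)\mu_e+s\mu$ with $0\leq s\leq t$. These measures have the same zonoid, and $|b_k|\leq\sqrt n\,\sigma_k$ always holds. Hence for $q\notin\{2,\ldots,n+1\}$, Theorem~\ref{criterion} shows that $t(\mu)$ equals
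$$
\min\left\{1,\frac{\gamma_1}{|b_1|},\ldots,\frac{\gamma_n}{|b_n|}\right\}
$$
up to factors depending only on $n$ and $q$. I do not determine the exact threshold, and for integers $q\leq n+1$, $q\neq n$, a logarithmic gap remains.

We return to $p>1$. If $p>q$, Theorem~A gives $\Xi_K=\emptyset$, so let $1<p<q$. Writing $\{p\}=p-\lfloor p\rfloor$, we define
$$
d(n,p)=n-\lfloor p\rfloor-\frac{2\{p\}}{1+\{p\}}.
$$
This number decreases continuously from $n-1$ to $1$ as $p$ runs from $1$ to $n-1$. It is the right replacement for the exponent $n-1$ in \eqref{weak}.

\begin{theorem}\label{origin}
Let $Q\in\mathcal{S}^n_{(o)}$ and $1<p<q$.
\begin{description}
\item[(i)] For any $\mu\in\MM$, every solution $K$ satisfies $\HH^{d(n,p)}(\Xi_K)=0$ if $p<n-1$, and $\Xi_K\subset\{o\}$ if $p\geq n-1$.
\item[(ii)] If $p<n-1$ and $d'<d(n,p)$, then some $\mu\in\MM$ has a solution $K$ for which the Hausdorff dimension of $\Xi_K$ exceeds $d'$.
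\item[(iii)] The measures all of whose solutions lie in $\KK^n_{(o)}$ form an open dense subset of $\MM$. Each of them has the form $\widetilde C_{p,q}(K,Q,\cdot)$ with $K\in\KK^n_{(o)}$.
\end{description}
\end{theorem}

For $q=n$ the solution is unique \cite{HLYZ05}, so (ii) shows that no smaller exponent depending on $n$ and $p$ can appear in Theorem~A. For $q\neq n$, I do not exclude that the measure in (ii) has other solutions with smaller $\Xi_K$.

For bounded densities, more is true.

\begin{theorem}\label{strict}
Let $Q\in\mathcal{S}^n_{(o)}$, $1<p<q$, and $d\mu=f\,d\HH^{n-1}$ with $0<c_1\leq f\leq c_2$. Then every solution $K$ is strictly convex.
\end{theorem}

This is due to Chou, Wang \cite{ChW06} for $q=n$, and to B\"or\"oczky, Fodor \cite[Theorem~1.4]{BoF19} for $q\leq n$. The latter paper leaves the case $q>n$ open. For the related obstacle problem when $q=n$, see Jin, Tu, Xiong \cite{JTX25}.

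Section~\ref{secmeasure} collects properties of the measure \eqref{C1q}. Theorem~\ref{endpoint} is proved in Section~\ref{secdegree} by the Brouwer degree, and Theorem~\ref{criterion} in Section~\ref{seccriterion} by a blow-up analysis. Sections~\ref{secXi} and \ref{secregularity} contain the proofs of Theorems~\ref{origin} and \ref{strict}.

\section{On the $L_1$ dual curvature measure}\label{secmeasure}

From now on $q>1$. We call $w(x)=\|x\|_Q^{q-n}$ the \emph{weight}, and write $S_w(K,\cdot)=n\widetilde C_{1,q}(K,Q,\cdot)$. This measure is homogeneous of degree $q-1$ in $K$, and has the same null sets as the surface area measure. By homogeneity, the factor $n$ plays no role in Theorems~\ref{endpoint} and \ref{criterion}. The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to positive constant factors.

If $g$ is a Borel function that is bounded on $S^{n-1}$ and homogeneous of degree $s-n$, $s>0$, then polar coordinates give
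\begin{equation}\label{polar}
s\int_Kg=\int_{\partial K}\langle x,\nu\rangle\,g;\qquad\mbox{in particular,}\quad\int_{S^{n-1}}h_K\,dS_w(K,\cdot)=q\int_Kw.
\end{equation}
For $Q=B^n$, the divergence theorem gives
\begin{equation}\label{centroid}
b\big(S_w(K,\cdot)\big)=(q-n)\int_Kx\,\|x\|^{q-n-2}\,dx.
\end{equation}
The last integral can vanish only if $o\in\inte K$. It is the integral that defines the radial centres of Moszy\'nska \cite{Mos00}.

Since $\HH^{n-1}(\partial K\cap rB^n)\leq\HH^{n-1}(rS^{n-1})$, we have $\int_{\partial K\cap rB^n}w\lesssim r^{q-1}$ uniformly in $K$. Hence the weak continuity of support measures \cite[Section~4.2]{Sch14} shows that $S_w(K,\cdot)$ is weakly continuous as a function of $(K,q,\varrho_Q)$, with uniform convergence for $\varrho_Q$.

The next estimate is the counterpart for $p=1$ of \cite[Lemma~4.2]{BoF19}.

\begin{lemma}\label{width}
If $K$ is a convex body of minimal width $\Delta(K)$, then $\int_Kw\lesssim\Delta(K)\,S_w(K,S^{n-1})$. The constant is locally uniform in $q>1$ and $\varrho_Q$.
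\end{lemma}
\begin{proof}
We may assume that $Q=B^n$. Let $0\leq\langle x,e\rangle-t\leq\Delta(K)$ on $K$, where $e\in S^{n-1}$. The divergence theorem for the field $(\langle x,e\rangle-t)w(x)\,e$ yields
$$
\int_Kw\leq\Delta(K)\left(S_w(K,S^{n-1})+|q-n|\int_K\|x\|^{q-n-1}\right).
$$
By \eqref{polar}, the last integral is at most $S_w(K,S^{n-1})/(q-1)$.
\end{proof}

\begin{lemma}\label{compact}
Let $w_j$ be weights with $q_j\to q>1$ and $\varrho_{Q_j}\to\varrho_Q$, and let $K_j$ be convex bodies such that $\mu_j=S_{w_j}(K_j,\cdot)$ tends to $\mu\in\MM$. Suppose that either $o\in K_j$ for all $j$, or $q\neq n$ and all $\mu_j$ are centered. Then a subsequence of $K_j$ tends to a convex body $K$ with $S_w(K,\cdot)=\mu$.
\end{lemma}
\begin{proof}
Let $R_j$ be the diameter of $K_j$, and choose $z_j\in K_j$, with $z_j=o$ in the first case. In both cases, \eqref{polar} gives
\begin{equation}\label{shifted}
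q_j\int_{K_j}w_j=\int_{\partial K_j}\langle x-z_j,\nu\rangle\,w_j=\int_{S^{n-1}}h_{K_j-z_j}\,d\mu_j.
\end{equation}
As $\mu\in\MM$, we have $\int\langle u,e\rangle_+\,d\mu_j(u)\gtrsim1$ uniformly in $e\in S^{n-1}$. Thus the right side of \eqref{shifted} is $\gtrsim R_j$, and Lemma~\ref{width} implies $R_j\lesssim\Delta(K_j)$.

Next, $\|z_j\|\lesssim R_j$. Otherwise we are in the second case, and $\max_{K_j}w_j/\min_{K_j}w_j\to1$ along a subsequence. Since $\int_{\partial K_j}\langle x-z_j,\nu\rangle=n|K_j|$ and this integrand is non-negative, \eqref{shifted} would give $q=n$.

Hence a subsequence of $K_j/R_j$ tends to a convex body. By continuity and homogeneity, $R_j^{q_j-1}$ has a finite positive limit along it, and the lemma follows.
\end{proof}

The following inequality will force the centroid condition in Theorem~\ref{endpoint} (ii).

\begin{lemma}\label{flux}
Let $Q=B^n$. For every $\varepsilon>0$ there is a $C_\varepsilon$ such that if $K\in\KK^n_o$, $\mu=S_w(K,\cdot)$ and $e\in S^{n-1}$, then
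$$
|\langle b,e\rangle|\leq\varepsilon\,\mu(S^{n-1})+C_\varepsilon\int_{S^{n-1}}\big\|u|e^\bot\big\|\,d\mu(u).
$$
\end{lemma}
\begin{proof}
Write $x=x'+te$ with $x'\in e^\bot$. Let $M=\mu(S^{n-1})$, and let $I$ be the integral in the statement. For $T\geq1$, let $G_T(x)=|t|^{q-n-1}$ if $\|x'\|\leq T|t|$, and $G_T(x)=0$ otherwise. For $\varepsilon<1$, we have
$$
|t|\,\|x\|^{q-n-2}\leq\varepsilon\|x\|^{q-n-1}+C'_\varepsilon G_{1/\varepsilon}(x),
$$
and the first term has integral at most $\varepsilon M/(q-1)$ over $K$. By \eqref{centroid}, it suffices to bound $\int_KG_{1/\varepsilon}$ by an arbitrarily small multiple of $M$ plus a multiple of $I$.

Where $G_T\neq0$, we have $\langle x,\nu\rangle\leq|t|(1+T\|\nu|e^\bot\|)$ and $|t|^{q-n}\lesssim T^{(n-q)_+}w$. Thus \eqref{polar} yields
$$
\int_KG_T\lesssim T^{(n-q)_+}(M+TI).
$$
Let $T>1/\varepsilon$, let $K_t=\{x':x'+te\in K\}$, and let $B_s$ be the ball of radius $s|t|$ about $o$ in $e^\bot$. The $L^1$ Poincar\'e inequality on $B_T$, applied to the characteristic function of $K_t$, gives
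$$
\HH^{n-1}(K_t\cap B_{1/\varepsilon})\lesssim(\varepsilon T)^{1-n}\HH^{n-1}(K_t\cap B_T)+T|t|\,\HH^{n-2}(\partial K_t\cap B_T).
$$
We multiply by $|t|^{q-n-1}$, integrate in $t$, and use the coarea formula on $\partial K$, whose Jacobian is $\|\nu|e^\bot\|$. The result is
$$
\int_KG_{1/\varepsilon}\lesssim(\varepsilon T)^{1-n}\,T^{(n-q)_+}M+C_TI.
$$
Since $(n-q)_+<n-1$, the coefficient of $M$ tends to zero as $T\to\infty$.
\end{proof}

Finally, we record a fact that also appears in the proof of \cite[Lemma~4.3]{BoF19}.

\begin{lemma}\label{cone}
If a convex set $L$ in a Euclidean space has interior points and contains $o$, then some $y\in\inte L$ satisfies $\langle x,y\rangle\geq0$ for all $x\in L$.
\end{lemma}
\begin{proof}
Let $L'=\{y:\langle x,y\rangle\geq0\mbox{ for }x\in L\}$. If $L'$ missed $\inte L$, some $v\neq o$ would satisfy $\langle v,\cdot\rangle\geq0$ on $L$ and $\langle v,\cdot\rangle\leq0$ on $L'$. Then $v\in L'$ and $\langle v,v\rangle\leq0$, which is absurd.
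\end{proof}

\section{Proof of Theorem~\ref{endpoint}}\label{secdegree}

The case $q=n$ is Minkowski's theorem, so let $q\neq n$. We begin with polytopes, in the spirit of Alexandrov's mapping method. For other topological approaches to Minkowski problems, see Guang, Li, Wang \cite{GLW26} and Monahan \cite{Mon26}.

We use the Brouwer degree $\deg(F,U,\alpha)$ of a continuous map $F$ from an open set $U\subset\R^k$ to $\R^k$, which is defined when $F^{-1}(\alpha)$ is compact. It is unchanged under homotopies of $F$ and $\alpha$ whose total solution set is compact, and it equals $\pm1$ if $F$ is injective and attains $\alpha$ (see Lloyd \cite{Llo78}).

Fix distinct $u_1,\ldots,u_k\in S^{n-1}$ not contained in a closed hemisphere. For $z\in\R^k$, let
$$
P(z)=\{x\in\R^n:\langle x,u_i\rangle\leq z_i\mbox{ for }i=1,\ldots,k\},
$$
and let $U$ be the open set of those $z$ for which $P(z)$ is a convex body with $k$ facets. We identify measures on $\{u_1,\ldots,u_k\}$ with vectors in $\R^k$. Then $F_w(z)=S_w(P(z),\cdot)$ is a continuous map $U\to\R^k$, and $b:\R^k\to\R^n$ is a linear surjection.

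\begin{lemma}\label{degree}
If $\alpha\in\ker b$ has positive coordinates, then $\deg(F_w,U,\alpha)=\pm1$.
\end{lemma}
\begin{proof}
Any convex body with $S_w(K,\cdot)=\alpha$ equals $P(z)$ for $z=(h_K(u_i))\in U$. Hence Lemma~\ref{compact} shows that the solution set is compact when $\varrho_Q$ is deformed linearly to $1$. So we may assume that $Q=B^n$.

For $t\in[0,1]$, let $q_t=n+t(q-n)$ and $w_t=\|x\|^{q_t-n}$. Writing $\Pi$ for the orthogonal projection to $\ker b$, we define
$$
\Phi_t(z)=\left(\Pi F_{w_t}(z)-\alpha,\ \int_{P(z)}x\,\|x\|^{q_t-n-2}\,dx\right)\in\ker b\times\R^n.
$$
By \eqref{centroid}, $\Phi_1$ is the composition of $F_w-\alpha$ with a linear isomorphism. If $\Phi_t(z)=0$, then $o\in\inte P(z)$, and \eqref{centroid} gives $F_{w_t}(z)\in\ker b$, so $F_{w_t}(z)=\alpha$. The first case of Lemma~\ref{compact} shows that the zero set of this homotopy is compact, the value $t=0$ included.

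Next, we deform the factor $\|x\|^{-2}$ in $\Phi_0$ linearly to $1$. The zero set is compact for the same reason. We arrive at the map $z\mapsto(F_{w_0}(z)-\alpha,\int_{P(z)}x\,dx)$, where $F_{w_0}(z)$ is the vector of facet areas. By Minkowski's theorem, this map is injective and has a zero. Thus its degree is $\pm1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{endpoint}. }
Let $\mu$ satisfy Minkowski's conditions. It is the surface area measure of a convex body, and hence a weak limit of surface area measures of polytopes. By Lemma~\ref{degree}, each of these has the form $S_w(P,\cdot)$. Now Lemma~\ref{compact} proves (i). If $Q=B^n$, then \eqref{centroid} shows that the resulting body belongs to $\KK^n_{(o)}$.

For $\varphi\in{\rm GL}(n,\R)$, define $\mu_\varphi$ by
$$
\int g\,d\mu_\varphi=|\det\varphi|^{-1}\int g(\varphi^tu)\,d\mu(u)
$$
for all continuous $1$-homogeneous $g$. The map $\varphi$ transforms the vector area element $\nu\,d\HH^{n-1}$ by $|\det\varphi|\,\varphi^{-t}$. Therefore $\widetilde C_{1,q}(\varphi K,\varphi B^n,\cdot)=\mu$ is equivalent to $\widetilde C_{1,q}(K,B^n,\cdot)=\mu_\varphi$. Since Minkowski's conditions pass from $\mu$ to $\mu_\varphi$, they are sufficient in (ii).

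Conversely, suppose that the problem is solvable for every centered ellipsoid. Then $\mu\in\MM$. Given $e\in S^{n-1}$, let $\varphi$ fix $e$ and multiply $e^\bot$ by $\lambda\in(0,1)$. Lemma~\ref{flux}, applied to $\mu_\varphi$, gives
$$
|\langle b(\mu),e\rangle|\leq(\varepsilon+C_\varepsilon\lambda)\,\mu(S^{n-1}).
$$
Letting first $\lambda$ and then $\varepsilon$ tend to zero, we obtain $b(\mu)=o$.
\hfill$\Box$\\

The degree also reaches non-centered measures. For $Q=B^n$, let $\mathcal B$ be the set of the measures $S_w(K,\cdot)$ with $o\in\partial K$.

\begin{prop}\label{path}
Let $Q=B^n$, and let $\mu_0$ be centered. If the segment $[\mu_0,\mu_1]$ lies in $\MM\setminus\mathcal B$, then $\mu_1=S_w(K,\cdot)$ for some $K\in\KK^n_{(o)}$.
\end{prop}
\begin{proof}
First suppose that $\mu_0$ and $\mu_1$ have the same finite support, and let $U_+=\{z\in U:z_i>0\mbox{ for all }i\}$. By \eqref{centroid}, $F_w^{-1}(\mu_0)\subset U_+$, so $\deg(F_w,U_+,\mu_0)=\pm1$. Since the segment avoids $\mathcal B$, Lemma~\ref{compact} shows that its preimage in $U_+$ is compact. Thus $\deg(F_w,U_+,\mu_1)=\pm1$, and $\mu_1$ is attained.

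In general, approximate $\mu_0$ and $\mu_1$ by discrete measures $\mu_0^j$ and $\mu_1^j$, with $\mu_0^j$ centered. Adding a small even discrete measure to both, we make their supports equal. By Lemma~\ref{compact}, $\MM\setminus\mathcal B$ is open among the finite measures, so it contains $[\mu_0^j,\mu_1^j]$ for large $j$. The first case and Lemma~\ref{compact} yield a $K\in\KK^n_o$ with $S_w(K,\cdot)=\mu_1$. As $\mu_1\notin\mathcal B$, we have $o\in\inte K$.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}\label{seccriterion}

Let $Q=B^n$ and $q\neq n$. Both parts are proved by contradiction, so we study a \emph{sequence} of bodies $K\in\KK^n_o$ with $\mu=S_w(K,\cdot)$. The index is suppressed. All quantities, including the scales $r$ below, are sequences, and limits and $o(\cdot)$ refer to the index. Implicit constants may depend on the sequence but not on the index, and we pass to subsequences without notice.

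After a rotation, $e_1,\ldots,e_n$ is the standard basis, so $\sigma(x)\approx\sum_k\sigma_k|x_k|$. We assume throughout that
\begin{equation}\label{standing}
q>n\qquad\mbox{or}\qquad b_k=o(\sigma_k)\mbox{ for all }k.
\end{equation}
Put $i=\min\{\lfloor q\rfloor,n-1\}$ and
$$
V=\int_Kw,\qquad a_k=\frac V{\sigma_k},\qquad m(r)=r^{q-n}\prod_{k=1}^n\min\{a_k,r\},\qquad m_*=m(a_{i+1}).
$$
Then $a_1\leq\ldots\leq a_n$. With $a_0=0$ and $a_{n+1}=\infty$, the function $m$ is a multiple of $r^{q-l}$ on $(a_l,a_{l+1})$, and $m_*$ is its maximum on $(0,a_n]$. We also set
$$
g_k(r)=\frac{m(r)\min\{a_k,r\}}{r^2},\qquad\tau_k=\min\left\{\sigma_q,\frac{\sigma_q\sigma_{q-1}}{\sigma_k}\right\},\qquad
r_k=\begin{cases}a_{\lfloor q\rfloor}&\mbox{if }k\geq\lfloor q\rfloor,\\ a_{\min\{\lfloor q\rfloor-1,n\}}&\mbox{if }k<\lfloor q\rfloor.\end{cases}
$$
On $(a_l,a_{l+1})$, the exponent of $g_k$ is $q-l-1$ if $l<k$, and $q-l-2$ if $l\geq k$. Hence $g_k$ attains its maximum on $(0,a_n]$ at $r_k$. The exponents of $m$ and $g_k$ on $(0,a_n)$ can vanish only if $q\in\{2,\ldots,n+1\}$. Substituting $r_k$, and summing geometric series, we find
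\begin{equation}\label{sums}
g_k(r_k)=\frac{m_*}V\,\tau_k,\qquad\sum_{r\lesssim a_n}g_k(r)\lesssim\Lambda\,g_k(r_k),\qquad\sum_{r\lesssim a_n}m(r)\lesssim\Lambda\,m_*.
\end{equation}
Here and below, sums over scales run through the integer powers of $2$.

\begin{lemma}\label{box}
We have $|x_k|\lesssim a_k$ for $x\in K$. If $q>n$, then $|K|\gtrsim a_1\cdots a_n$ and $V\approx m_*$.
\end{lemma}
\begin{proof}
The first claim says that $\sigma(x)\lesssim V$ on $K$. If $q<n$, it follows from \eqref{standing} and
$$
\sigma(x)=2\int\langle u,x\rangle_+\,d\mu(u)-\langle b,x\rangle\leq2qV+\tfrac12\,\sigma(x).
$$

Let $q>n$, and let $x_0\in K$ have maximal norm $R$. All points of $K'=x_0+\frac14(K-x_0)$ have norm at least $R/2$, so $V\approx R^{q-n}|K|$. Every line meeting $K'$ meets $\partial K$ at a point of norm at least $R/2$, so
$$
\sigma(x)\approx R^{q-n}\|x\|\,\HH^{n-1}(K|x^\bot).
$$
If $x\in K$, then $[o,x]\subset K$ gives $\|x\|\,\HH^{n-1}(K|x^\bot)\leq n|K|$, which proves the first claim. Moreover, $a_k\approx|K|/\HH^{n-1}(K|e_k^\bot)$. The Loomis--Whitney inequality $|X|^{n-1}\leq\prod_k\HH^{n-1}(X|e_k^\bot)$ now yields $a_1\cdots a_n\lesssim|K|$. Hence $|K|\approx a_1\cdots a_n$, $R\approx a_n$ and $V\approx m(a_n)=m_*$.
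\end{proof}

Let $v(r)$ be the integral of $w$ over $K\cap\{r\leq\|x\|<2r\}$. By Lemma~\ref{box} and \eqref{sums},
\begin{equation}\label{vm}
v(r)\lesssim m(r),\qquad v(r)=0\mbox{ unless }r\lesssim a_n,\qquad V\lesssim\Lambda\,m_*.
\end{equation}

We call a scale $r\lesssim a_n$ \emph{full} if $|K\cap rB^n|\gtrsim\prod_k\min\{a_k,r\}$. Since $K$ is star shaped about $o$, this property is preserved if $r$ is replaced by a comparable scale. Our aim is to show that the scales $r_k$ are full when $b$ is small.

For a full scale $r$, let $A$ be the diagonal matrix with entries $\min\{a_k,r\}$. For each fixed $t$, the sets $A^{-1}(K\cap trB^n)$ lie in a fixed cube, and for $t=1$ their volume is $\gtrsim1$. So we may assume that $A^{-1}K$ converges locally to a closed convex set $L\ni o$ with interior points. We may also assume that $A/r$ tends to a diagonal matrix $D$, whose kernel is spanned by $e_1,\ldots,e_l$ for some $0\leq l\leq n-1$. The substitution $x=Ay$ turns $w\,dx$ into $m(r)\|Ay/r\|^{q-n}dy$. Thus Fatou's lemma gives
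\begin{equation}\label{fatou}
\int_L\|Dy\|^{q-n}\,dy\leq\liminf\frac V{m(r)}.
\end{equation}
We call $r$ \emph{central} if $\inte L$ meets $\ker D$.

\begin{lemma}\label{blowup}
Let $r$ be a full scale, with $L$, $D$ and $l$ as above.
\begin{description}
\item[(i)] If $r$ is central, then every scale $s>0$ with $a_l\leq s\lesssim r$ is full.
\item[(ii)] If $q<n$ and $rV/a_{i+1}=o(m(r))$, then $L$ is invariant under translations in the directions $e_{i+1},\ldots,e_n$, and $V/m(r)\to\infty$.
\item[(iii)] Suppose that $\sum_k|b_k|\min\{a_k,r\}=o(m(r))$. Then $r$ is central provided that either $q>n$ and $r=a_n$, or $q<n$ and
\begin{equation}\label{tight}
\lim_{\delta\to0}\ \limsup\ \frac1{m(r)}\left(\int_{K\cap\delta rB^n}w+r\int_{K\setminus\delta^{-1}rB^n}\frac{w}{\|x\|}\right)=0.
\end{equation}
\end{description}
\end{lemma}
\begin{proof}
(i) Eventually $A^{-1}K$ contains a fixed cube centered at a point of $\ker D$. So $K$ contains a box with sides comparable to $a_1,\ldots,a_l,s,\ldots,s$, all of whose points have norm $\lesssim s$.

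(ii) Let $\psi\in C^1_c(\R^n)$ and $k>i$. We have $w\gtrsim r^{q-n}$ on the support of $\psi\circ A^{-1}$. Hence
$$
\left|\int_{A^{-1}K}\partial_k\psi\right|=\frac{\min\{a_k,r\}}{\det A}\left|\int_{\partial K}\psi(A^{-1}x)\,\nu_k\right|\lesssim\frac{r\sigma_k}{m(r)}\to0,
$$
which proves the invariance. As $\|Dy\|\leq\|y\|$ and $i\leq q<n$, the integral in \eqref{fatou} is then infinite.

(iii) By Lemma~\ref{cone}, applied to $DL$ in the range of $D$, some $y_0\in\inte L$ satisfies $\langle Dy,Dy_0\rangle\geq0$ for all $y\in L$. We show that $Dy_0=o$. Eventually $z=Ay_0\in K$. Moreover, $\|z\|\lesssim r$ and $\langle b,z\rangle=o(m(r))$. Let $H_\delta$ be the integral of $\langle x,z\rangle\|x\|^{q-n-2}$ over $K\cap\{\delta r\leq\|x\|\leq r/\delta\}$. By bounded convergence,
$$
\frac{H_\delta}{m(r)}\to\int_{L\cap\{\delta\leq\|Dy\|\leq1/\delta\}}\langle Dy,Dy_0\rangle\,\|Dy\|^{q-n-2}\,dy.
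$$
The integrand is non-negative, and it is positive near $y_0$ if $Dy_0\neq o$. It is therefore enough to bound $\lim H_\delta/m(r)$ from above by a quantity that tends to zero with $\delta$.

If $q>n$, $r=a_n$ and $\delta$ is small, then \eqref{centroid} and \eqref{vm} give
$$
|H_\delta|\lesssim|\langle b,z\rangle|+r\sum_{s\leq\delta r}\frac{m(s)}s\lesssim o(m(r))+\delta^{q-n}m(r).
$$
If $q<n$, let $w_\delta=\min\{w,(\delta r)^{q-n}\}$. Since $\langle z,\nu\rangle\leq\langle x,\nu\rangle$ on $\partial K$, the divergence theorem yields
$$
\langle b,z\rangle\leq\int_{\partial K}\langle z,\nu\rangle w_\delta+\int_{\partial K}\langle x,\nu\rangle(w-w_\delta)
\leq(q-n)\int_{K\setminus\delta rB^n}\langle x,z\rangle\|x\|^{q-n-2}+q\int_{K\cap\delta rB^n}w.
$$
The required bound now follows from \eqref{tight}.
\end{proof}

\begin{lemma}\label{mainscale}
If $b_k=o(\sigma_k)$ for all $k$, then $V\gtrsim m_*$ and $a_i$ is full.
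\end{lemma}
\begin{proof}
Note that $\sum_k|b_k|a_k=o(V)$. If $q>n$, then $a_n$ is full and $V\approx m(a_n)$ by Lemma~\ref{box}. So $a_n$ is central, and $a_i=a_{n-1}$ is full by Lemma~\ref{blowup}.

Let $q<n$. We first show that most of $V$ comes from full scales. Put $X=K\cap\{r\leq\|x\|<2r\}$, $Y=\{r\leq\|x\|\leq3r\}$ and
$$
\pi(r)=\int_{K\cap Y}w+\sum_ka_k\int_{\partial K\cap Y}|\nu_k|\,w,\qquad\mbox{so that}\quad\sum_r\pi(r)\lesssim V.
$$
From a point of $X$, move a distance $r$ in one of the directions $\pm e_k$ along which the norm increases. This segment lies in $Y$, and it either meets $\partial K$ or is contained in $K$. Therefore
$$
\HH^{n-1}(X|e_k^\bot)\leq\frac{|K\cap Y|}r+\int_{\partial K\cap Y}|\nu_k|\lesssim\frac{r^{n-q}\,\pi(r)}{\min\{a_k,r\}}.
$$
The Loomis--Whitney inequality gives $v^{n-1}m\lesssim\pi^n$, that is, $v\lesssim\pi\,(v/m)^{1/n}$. Let $J_\varepsilon$ be the set of dyadic scales with $v(r)>\varepsilon m(r)$. Then
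\begin{equation}\label{thin}
\sum_{r\notin J_\varepsilon}v(r)\lesssim\varepsilon^{1/n}V,
\end{equation}
with a constant independent of $\varepsilon$. For fixed $\varepsilon$, any scale $s\in J_\varepsilon$ is full and satisfies $m(s)<V/\varepsilon$.

\smallskip
\noindent{\em Case 1. $V/m_*\to\infty$.} By \eqref{vm}, $q=i$ is an integer, so $m=m_*$ on $[a_i,a_{i+1}]$. The scales outside this interval contribute $\lesssim m_*$ to $V$. By \eqref{thin}, for a small fixed $\varepsilon$, the interval contains $\gtrsim V/m_*$ elements of $J_\varepsilon$. If $r$ is the smallest of them, then $r/a_{i+1}$ is exponentially small in $V/m_*$, and Lemma~\ref{blowup} (ii) applies. If $r\approx a_i$, we are done. Otherwise $l=i$, and the invariance of $L$ shows that $r$ is central. Then $a_i$ is full by Lemma~\ref{blowup} (i).

\smallskip
\noindent{\em Case 2. $V\lesssim m_*$.} On $[a_{i+1},\infty)$, the function $m$ decreases at least as fast as $r^{q-i-1}$. Choose $r\geq a_{i+1}$ with $m(r)=\min\{V,m_*\}\approx V$. We claim that
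\begin{equation}\label{inner}
\int_{K\cap\eta rB^n}w=o(V)\quad\mbox{for every sequence }\eta\to0.
\end{equation}
Fix $\varepsilon$, and let $s$ be the largest element of $J_\varepsilon$ with $s\leq\eta r$, if there is one. Since $m(s)\lesssim m(r)$ and $s=o(r)$, the decay of $m$ forces $s=o(a_{i+1})$. If $m(s)\gtrsim V$ held along a subsequence, Lemma~\ref{blowup} (ii) would give $V/m(s)\to\infty$, which is absurd. Thus $m(s)=o(V)$. In particular, $s<a_i$ if $q=i$. Hence $\sum_{t\leq s}m(t)\lesssim m(s)=o(V)$, whether or not $q$ is an integer. As $\varepsilon$ is arbitrary, \eqref{inner} follows from \eqref{thin}.

The integral of $w$ over $K\setminus\delta^{-1}rB^n$ is $\lesssim\delta^{i+1-q}V$. Together with \eqref{inner} and a diagonal argument, this proves \eqref{tight}. It also shows that for some fixed $\delta$, half of $V$ comes from $\{\delta r\leq\|x\|\leq r/\delta\}$. So $r$ is full, and it is central by Lemma~\ref{blowup} (iii).

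By \eqref{fatou}, $\|Dy\|^{q-n}$ is then integrable near a point of $\ker D$, which means that $l<q$. Thus $l\leq i$, and hence $r\approx a_{i+1}$ and $V\approx m_*$. Finally, $a_i$ is full by Lemma~\ref{blowup} (i).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{criterion}. }
Suppose that (ii) fails. Then there is a sequence satisfying \eqref{standing} with $|b_k|/(\Lambda\gamma_k)\to\infty$ for some $k$. Lemmas~\ref{box} and \ref{mainscale} give $V\gtrsim m_*$. By \eqref{centroid}, Lemma~\ref{box}, \eqref{vm} and \eqref{sums},
$$
|b_k|\lesssim\int_K|x_k|\,\|x\|^{q-n-2}\lesssim\sum_{r\lesssim a_n}g_k(r)\lesssim\Lambda\tau_k.
$$
Since $|b_k|\lesssim\sigma_k$ and $\gamma_k=\min\{\sigma_k,\tau_k\}$, this is a contradiction.

For (i), take $\mu_0$ to be the even part of $\mu$. All measures of $[\mu_0,\mu]$ satisfy the hypothesis of (i), and they lie in $\MM$ if $c$ is small. By Proposition~\ref{path}, it suffices to show that no measure of $\mathcal B$ satisfies this hypothesis when $c$ is small. Otherwise there is a sequence with
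$$
o\in\partial K\qquad\mbox{and}\qquad b_k=o(\gamma_k/\Lambda)\mbox{ for all }k.
$$

We claim that all the scales $r_k$ are full. If $q>n$, they belong to $\{a_{n-1},a_n\}$, and Lemmas~\ref{box} and \ref{mainscale} apply. If $q<n$, then $a_i$ is full, and only $a_{i-1}$ remains, in the case $i\geq2$. By \eqref{sums} with $k=n$ and by \eqref{vm}, we have $m(a_i)/a_i\gtrsim\sigma_q/\Lambda$, so $a_i\|b\|=o(m(a_i))$. Also, \eqref{tight} holds for $r=a_i$, since
$$
\sum_{s\leq\delta a_i}m(s)\lesssim\delta\,m(a_i)\qquad\mbox{and}\qquad a_i\sum_{s\geq a_i/\delta}\frac{m(s)}s\lesssim\delta^{i+1-q}\,m(a_i).
$$
Thus $a_i$ is central, with $l\leq i-1$. By Lemma~\ref{blowup} (i), $a_{i-1}$ is full.

Let $\xi$ be a unit vector with $\langle x,\xi\rangle\geq0$ on $K$. Fix $k$, and let $A$ be the matrix of the scale $r=r_k$. The set $A^{-1}(K\cap rB^n)$ lies in a fixed cube and has volume $\gtrsim1$. For a small fixed $\delta$, its volume remains $\gtrsim1$ after the slabs $\{|\langle y,A\xi\rangle|\leq\delta\|A\xi\|\}$ and $\{|y_n|\leq\delta\}$ are removed. On the rest, $x=Ay$ satisfies $\|x\|\approx r$ and $\langle x,\xi\rangle\gtrsim\min\{a_k,r\}|\xi_k|$. Hence
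$$
|\langle b,\xi\rangle|=|q-n|\int_K\langle x,\xi\rangle\|x\|^{q-n-2}\gtrsim g_k(r_k)|\xi_k|\gtrsim\frac{\gamma_k|\xi_k|}\Lambda
$$
by \eqref{sums} and \eqref{vm}. Summing over $k$ gives $\sum_k|b_k||\xi_k|\gtrsim\Lambda^{-1}\sum_k\gamma_k|\xi_k|$, a contradiction.
\hfill$\Box$\\

We close the discussion of $p=1$ by showing that the origin cannot be kept in $K$ for general star bodies. For $q\neq n$, every positive continuous function on $\R^n\setminus\{o\}$ that is homogeneous of degree $q-n$ is a weight.

\begin{example}\label{outside}
For $q>1$, $q\neq n$, there are $Q\in\mathcal{S}^n_{(o)}$ and a discrete measure $\mu$ satisfying Minkowski's conditions such that no $K\in\KK^n_o$ has $S_w(K,\cdot)=\mu$.
\end{example}
\begin{proof}
Let $q>n$. Take $w=\|x\|^{q-n-1}(2\|x\|+x_n)$, and let $\mu$ have mass $1$ at $\pm e_n$ and a small mass $\tau$ at $\pm e_k$, $k<n$. A body $K\in\KK^n_o$ with $S_w(K,\cdot)=\mu$ is a box. If $R$ is its diameter, then as in Lemma~\ref{box}, the weighted area of two opposite facets is comparable to $R^{q-n}$ times their area. So its sides are comparable to $R,\ldots,R,\tau R$. We have $\partial_nw\gtrsim\|x\|^{q-n-1}$ in a conical neighborhood of $e_n^\bot$, and the points of $K$ outside this neighborhood have norm $\lesssim\tau R$. Thus $b_n=\int_K\partial_nw\geq(c\tau-C\tau^{q-1})R^{q-1}$ with $c,C>0$ independent of $\tau$. As $q>2$, this contradicts $b_n=0$ for small $\tau$.

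Let $q<n$, and let $\mu$ be the surface area measure of a simplex $T$ with normals $u_0,\ldots,u_n$. Choose a closed circular cone $\Gamma$ such that no $\langle u_i,\cdot\rangle$ vanishes on $\Gamma\setminus\{o\}$, and a continuous $\chi\geq0$ on $S^{n-1}$ with support $\Gamma\cap S^{n-1}$. Let $w_j=\|x\|^{q-n}(1+j\chi(x/\|x\|))$. Suppose that the equation is solvable in $\KK^n_o$ for each $w_j$. After dilation, we obtain translates $K_j\ni o$ of $T$ for which $S_{w_j}(K_j,\cdot)$ is a multiple of $\mu$. We may assume that $K_j\to K$.

Some $\langle u_i,\cdot\rangle$ is negative on $\Gamma\setminus\{o\}$, and the corresponding facet of $K_j$ misses $\Gamma\setminus\{o\}$. So the multiples are bounded, and we may assume that the non-negative measures $S_{w_j}(K_j,\cdot)-S_{w_0}(K_j,\cdot)$ tend to some $\lambda$. By \eqref{polar}, $\int_{K_j}w_j$ is bounded, and hence $|K\cap\Gamma|=0$. Thus $K$ has a facet through $o$ whose normal has positive scalar product with the points of $\Gamma\setminus\{o\}$. Consequently $K_j\cap\Gamma$ shrinks to $o$, and $\lambda$ is supported in $N(K,o)$. For $y\in\inte K$ as in Lemma~\ref{cone}, \eqref{centroid} gives the contradiction
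$$
0=\big\langle b(S_{w_0}(K,\cdot)+\lambda),y\big\rangle\leq(q-n)\int_K\langle x,y\rangle\|x\|^{q-n-2}<0.\qedhere
$$
\end{proof}

\section{On the set $\Xi_K$ for $p>1$}\label{secXi}

Let $1<p<q$ and $Q\in\mathcal{S}^n_{(o)}$. The condition $\HH^{n-1}(\Xi_K)=0$ says that $S_w(K,\{h_K=0\})=0$. Hence by \eqref{Cq}, the two conditions in \eqref{weak} together are equivalent to
\begin{equation}\label{weakS}
dS_w(K,\cdot)=n\,h_K^{p-1}\,d\mu.
\end{equation}
In particular, a solution has $\langle x,\nu\rangle>0$ almost everywhere on $\partial K$, and
\begin{equation}\label{energy}
\int_{\partial K}\langle x,\nu\rangle^{1-p}\,w<\infty.
\end{equation}
Conversely, any $K\in\KK^n_o$ with these two properties is a solution for the measure $\mu\in\MM$ that equals $\frac1nh_K^{1-p}S_w(K,\cdot)$ on $\{h_K>0\}$ and vanishes elsewhere.

In this section, we use the notation
$$
N=n-1,\qquad k=\lfloor p\rfloor-1,\qquad\theta=\{p\},\qquad\beta=\frac{2\theta}{1+\theta},\qquad d=d(n,p)=N-k-\beta,
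$$
and we write $B(x,r)$ for balls in $\R^N$. We need two known results.

First, let $\varphi$ be convex on an open ball $U\subset\R^N$. There are non-negative Radon measures $F_0,\ldots,F_N$ on $U$, the Hessian measures, such that
\begin{equation}\label{steiner}
\big|\{y+s\zeta:\,y\in X,\ \zeta\in\partial\varphi(y)\}\big|=\sum_{j=0}^Ns^jF_j(X)
\end{equation}
for Borel sets $X\subset U$ and $s>0$; see Colesanti, Hug \cite{CoH00}.

Second, if $\lambda$ is a Radon measure and $\limsup_{r\to0}r^{-d}\lambda(B(x,r))\geq t$ on a Borel set $X$, then $\lambda(X)\gtrsim t\,\HH^d(X)$; see \cite[Theorem~2.56]{AFP00}. Hence this upper density is finite $\HH^d$ almost everywhere, and it vanishes $\HH^d$ almost everywhere on any $\lambda$-null set.

The idea of measuring a degenerate set through the sections of a convex function plus a quadratic term goes back to Mooney \cite{Moo15}. Here the coefficient of the quadratic term depends on the scale.

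\begin{prop}\label{upper}
If $p\leq n-1$ and $K\in\KK^n_o$ satisfies $\HH^{n-1}(\Xi_K)=0$ and \eqref{energy}, then $\HH^d(\Xi_K)=0$.
\end{prop}
\begin{proof}
We have $\frac12\Xi_K\subset\Xi_K$, and it is enough to show that $\frac12\Xi_K$ is $\HH^d$-null near each of its points other than $o$. After a rotation, near such a point $K$ lies above the graph of a Lipschitz convex function $\varphi$ on an open ball $U\subset\R^N$, this graph is part of $\partial K$, and $w\approx1$ on it. At $(y,\varphi(y))$, the quantity $\langle x,\nu\rangle$ is comparable to
$$
\delta(y)=\langle y,D\varphi(y)\rangle-\varphi(y).
$$
By \eqref{energy}, $d\lambda=\delta^{1-p}dy$ is a finite measure on $U$. It vanishes on the Lebesgue null set $X=\{y\in U:(y,\varphi(y))\in\frac12\Xi_K\}$.

For $\HH^d$ almost all $x\in X$, we have $F_j(B(x,r))\lesssim r^d$ for all $j$ and small $r$. Fix such an $x$; constants may depend on it. By the density theorem, it suffices to prove that
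\begin{equation}\label{density}
\lambda(B(x,r))\gtrsim r^d\quad\mbox{for small }r.
\end{equation}

A supporting hyperplane through $o$ and $2(x,\varphi(x))$ is the graph of a linear function $\ell$. The function $\psi=\varphi-\ell\geq0$ vanishes at $x$, and also at $(1+2\varepsilon)x\in U$ for some $\varepsilon\in(0,\frac12)$. Let $y=x+\xi$ with $\xi$ small. The point $(1+\varepsilon)y$ is the midpoint of $(1+2\varepsilon)x$ and $x+2(1+\varepsilon)\xi$. So if $\psi$ is differentiable at $y$, convexity gives
\begin{equation}\label{deltaest}
\delta(y)\leq\langle y,D\psi(y)\rangle\leq\frac{\psi((1+\varepsilon)y)}\varepsilon\leq\frac{\psi(x+3\xi)}{2\varepsilon}.
\end{equation}

Let $s=r^\beta$ and $t=r^2/s$, and put
$$
u(\xi)=\psi(x+\xi)+\frac{\|\xi\|^2}{2s},\qquad S=\{u\leq t/2\}\subset B(o,r).
$$
Since $u(o)=0$ and $u=t/2$ on $\partial S$, the set $\partial u(S)$ contains $\frac t2S^*$, where $S^*$ is the polar body. John's theorem gives $|S^*|\geq|(S-S)^*|\gtrsim1/|S|$. The set on the left of \eqref{steiner}, formed for $x+S$, is a translate of $s\,\partial u(S)$. Hence
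$$
\frac{r^{2N}}{|S|}=\frac{(st)^N}{|S|}\lesssim\sum_{j=0}^Ns^jF_j(B(x,r)).
$$
As $\varphi$ is Lipschitz, \eqref{steiner} with $r$ in place of $s$ shows that $F_j(B(x,r))\lesssim r^{N-j}$. We use this bound for $j\leq k$, and the bound $r^d$ for $j>k$. Since $r\leq s\leq1$, the sum is $\lesssim s^kr^{N-k}+s^{k+1}r^d=2s^kr^{N-k}$. Therefore $|S|\gtrsim r^{N-k}t^k$.

By \eqref{deltaest}, $\delta\lesssim t$ almost everywhere on $x+\frac13S$. Using $p-1=k+\theta$ and $(2-\beta)\theta=\beta$, we conclude that
$$
\lambda(B(x,r))\gtrsim t^{1-p}|S|\gtrsim t^{-\theta}r^{N-k}=r^{N-k-\beta},
$$
which is \eqref{density}.
\end{proof}

\begin{example}\label{cantor}
If $p<n-1$ and $d'<d$, then some $K\in\KK^n_o$ satisfies $\HH^{n-1}(\Xi_K)=0$ and \eqref{energy}, while the Hausdorff dimension of $\Xi_K$ exceeds $d'$.
\end{example}
\begin{proof}
Choose $\gamma\in(\theta,1)$, and let $\kappa=(1-\gamma)/(1+\gamma)$. Then $1-\gamma(1+\kappa)=\kappa$, and $\kappa\to1-\beta$ as $\gamma\to\theta$. Choose $\varepsilon>0$ so small that
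\begin{equation}\label{epschoice}
(1+\varepsilon)\gamma<1,\qquad(1+\varepsilon)(p-1)<q-1,\qquad(1+\varepsilon)(p-1-\gamma)<k\ \mbox{ if }k\geq1.
\end{equation}

Let $F\subset\R/\pi\mathbb Z$ be a middle-interval Cantor set of dimension slightly less than $\kappa$. The lengths $\ell$ of its gaps satisfy $\sum\ell^\kappa<\infty$. Define $g=0$ on $F$, and
$$
g(a+\ell t)=\ell^{1+\kappa}\big(t(1-t)\big)^{1+\varepsilon},\qquad0<t<1,
$$
on each gap $(a,a+\ell)$. Each of $|g''|$, $g'^2/g$ and $g^{-\gamma}$ has integral $\lesssim\ell^\kappa$ over this gap, and $g,g'$ vanish at its ends. So $g\in W^{2,1}$, and the three functions are integrable over a period. Since $f''+f=0$ has no non-trivial $\pi$-periodic solution, there is a $\pi$-periodic $f\in W^{2,1}$ with
$$
f''+f=|g''|+g'^2/g.
$$

In polar coordinates $(r,\vartheta)$ on the unit disc, the function $rf(\vartheta)+r^{1+\varepsilon}g(\vartheta)$ is Lipschitz and belongs to $W^{2,1}$. In the polar frame, its Hessian is
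$$
r^{\varepsilon-1}\begin{pmatrix}\varepsilon(1+\varepsilon)g&\varepsilon g'\\ \varepsilon g'&g''+(1+\varepsilon)g+r^{-\varepsilon}(f''+f)\end{pmatrix}.
$$
The last entry of the matrix is at least $g'^2/g$. So the Hessian is positive semi-definite, and the function is convex.

As $p<n-1$, we can write $x=(y,z,z')\in\R^2\times\R^k\times\R^{N-k-2}$. With $(r,\vartheta)$ the polar coordinates of $y$, let
$$
\varphi(x)=rf(\vartheta)+r^{1+\varepsilon}g(\vartheta)+\|z\|^{1+\varepsilon},\qquad K=\{(x,t):x\in B^N,\ \varphi(x)\leq t\leq M\},
$$
where $M>\max_{B^N}\varphi$. Then
$$
\delta(x)=\langle x,D\varphi(x)\rangle-\varphi(x)=\varepsilon\big(r^{1+\varepsilon}g(\vartheta)+\|z\|^{1+\varepsilon}\big).
$$
A point belongs to $\Xi_K$ exactly when the segment joining it to $o$ lies in $\partial K$. Hence $\Xi_K$ is the graph of $\varphi$ over $\{\delta=0\}\cap B^N$. This set is $\HH^{n-1}$-null, and its dimension is at least $N-k-1+\dim F$. The latter number can be made arbitrarily close to $d$.

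On $B^N$, we have $\delta^{1-p}\lesssim(r^{1+\varepsilon}g)^{-\gamma}\|z\|^{-(1+\varepsilon)(p-1-\gamma)}$, where the last factor is omitted if $k=0$. By \eqref{epschoice}, $\delta^{1-p}$ is integrable there. The function $\delta^{1-p}\|x\|^{q-n}$ is homogeneous of degree greater than $-N$, again by \eqref{epschoice}, so it is integrable as well. This proves \eqref{energy} on the graph of $\varphi$. On the rest of $\partial K$, we have $\langle x,\nu\rangle\geq\min\{1,M\}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{origin}. }
For $p<n-1$, (i) is Proposition~\ref{upper}. Let $p\geq n-1$. If $n\geq3$, then \eqref{energy} also holds with $n-1$ in place of $p$, so $\HH^1(\Xi_K)=0$ by Proposition~\ref{upper}. If $n=2$, this is part of \eqref{weak}. Since $\Xi_K$ is a union of segments issuing from $o$, we get $\Xi_K\subset\{o\}$. Part (ii) follows from Example~\ref{cantor}.

For (iii), let $\mu\in\MM$ be discrete. By \eqref{weakS}, any solution is a polytope none of whose facets contains $o$, so it lies in $\KK^n_{(o)}$. This proves density.

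To prove openness, let $\mu_j\to\mu\in\MM$ have solutions $K_j$ with $o\in\partial K_j$. Let $R_j$ be the diameter of $K_j$. By \eqref{polar} and \eqref{weakS},
$$
V_j=\int_{K_j}w=\frac nq\int h_{K_j}^p\,d\mu_j\approx R_j^p\qquad\mbox{and}\qquad S_w(K_j,S^{n-1})\lesssim R_j^{p-1}.
$$
Lemma~\ref{width} gives $R_j\lesssim\Delta(K_j)$, and hence $V_j\approx R_j^q$. As $p\neq q$, we obtain $R_j\approx1$. So a subsequence of $K_j$ tends to a convex body $K$ with $o\in\partial K$. By weak continuity, $K$ satisfies \eqref{weakS} for $\mu$. Thus the complement of the set in (iii) is closed in $\MM$. The last assertion of (iii) follows from Theorem~A.
\hfill$\Box$

\section{The strict convexity of the solution}\label{secregularity}

As in \cite{BoF19}, we use tilted sections of the support function, following Caffarelli \cite{Caf90}. The obstacle for $q>n$ is that the weight degenerates at $o$. We avoid it by comparing the masses of sets and of their gradient images, as in the theory of optimal transport between degenerate densities (see Jhaveri, Savin \cite{JhS22}). Only parts of the gradient image that are far from $o$ will be used.\\

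\noindent{\bf Proof of Theorem~\ref{strict}. }
By \cite[Theorem~1.3 (i)]{BoF19}, under our hypotheses $h_K$ is $C^1$ on $\R^n\setminus N(K,o)$. So every face of $K$ that is not a point lies in $\Xi_K$. We suppose that $\Xi_K$ contains a point other than $o$, and derive a contradiction.

Choose $e\in S^{n-1}$ such that $-te\in\inte K$ for some $t>0$. Let $N=n-1$, and let $v(y)=h_K(e+y)$ for $y\in e^\bot=\R^N$. The function $v$ is convex and non-negative, and it tends to infinity with $\|y\|$. The set $\partial v(y)$ is the projection to $e^\bot$ of the face of $K$ with normal $e+y$. Every non-zero vector of $N(K,o)$ has positive scalar product with $e$. So there is a $y_0$ with $v(y_0)=0$ and $\partial v(y_0)\neq\{o\}$. Let $\gamma\xi$ be a point of $\partial v(y_0)$ of maximal norm $\gamma>0$, and put $\tau(y)=\langle y-y_0,\xi\rangle$. Then
\begin{equation}\label{vcone}
v\geq\max\{0,\gamma\tau\},\qquad v(y_0+t\xi)=\gamma t+o(t)\mbox{ as }t\to0^+.
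\end{equation}

For $\zeta\in K|e^\bot$, let $W(\zeta)$ be the value of $w$ at the last point of $K$ on the line $\zeta+\R e$. By \eqref{weakS}, for Borel subsets $\omega$ of the bounded set $\{v\leq\gamma\}$, we have
\begin{equation}\label{balance}
\int_{\partial v(\omega)}W\approx\int_\omega v^{p-1},\qquad\mbox{and}\quad W(\zeta)\approx1\mbox{ if }\langle\zeta,\xi\rangle\geq\gamma/4.
\end{equation}
All implicit constants are independent of the parameters $\eta$ and $H$ chosen next.

For a small $\eta\in(0,\gamma/2)$ and $H\in(0,1)$, let
$$
\varepsilon=\eta H,\qquad\zeta_0=(\gamma-\eta)\xi,\qquad\ell=(\gamma-\eta)\tau+\varepsilon,\qquad\Omega=\{v<\ell\}\ni y_0.
$$
By \eqref{vcone}, we can take $H$ so small that $y_1=y_0+\frac H2\xi\in\Omega$. Again by \eqref{vcone}, on $\Omega$ we have
$$
-H<\tau<H,\qquad v<\gamma H,\qquad-\varepsilon\leq v-\ell<0.
$$
John's theorem gives a point $z$ and an open ellipsoid $E$ centered at $o$ with $z+E\subset\Omega\subset z+NE$. Since $y_1-y_0\in2NE$, the polar $E^*$ satisfies
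\begin{equation}\label{narrow}
|\langle\zeta,\xi\rangle|\leq4N\eta\qquad\mbox{for }\zeta\in\varepsilon E^*.
\end{equation}

We first bound $\int_\Omega v^{p-1}$ from above. Let $Z=\frac78y_1+\frac18z+\frac1{16}E$. Then $Z+\frac1{16}E\subset\Omega$, and $\tau\geq H/4$ on $Z$. The first property gives $\partial v(Z)\subset\zeta_0+16\varepsilon E^*$, and the second gives $v\geq\gamma H/4$ on $Z$. By \eqref{narrow}, $W\approx1$ on $\partial v(Z)$ if $\eta$ is small. Thus \eqref{balance} yields
\begin{equation}\label{above}
\int_\Omega v^{p-1}\lesssim H^{p-1}|E|\lesssim\int_Zv^{p-1}\lesssim\varepsilon^N|E^*|.
\end{equation}

For a lower bound, let $G_0=\zeta_0+\frac\varepsilon{4N}E^*$, and let $G$ be the convex hull of $G_0$ and $\frac12\zeta_0$. Every $\zeta\in G$ satisfies
$$
\langle\zeta-\zeta_0,y-y_0\rangle\leq\varepsilon/2\qquad\mbox{for }y\in{\rm cl}\,\Omega.
$$
Indeed, this follows from $y-y_0\in2N\,{\rm cl}\,E$ if $\zeta\in G_0$, and from $\ell(y)\geq0$ if $\zeta=\frac12\zeta_0$. The function $v-\ell-\langle\zeta-\zeta_0,\cdot-y_0\rangle$ therefore equals $-\varepsilon$ at $y_0$ and is at least $-\varepsilon/2$ on $\partial\Omega$. So it has a minimum in $\Omega$, and $G\subset\partial v(\Omega)$.

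By \eqref{narrow}, the ellipsoid $G_0$ has width at most $2\eta$ in the direction $\xi$. Its central section orthogonal to $\xi$ has $\HH^{N-1}$ measure at least $|G_0|/(2\eta)$, and $G$ contains a cone of height at least $\gamma/4$ over this section. Moreover, $\langle\zeta,\xi\rangle\geq\gamma/4$ on $G$ for small $\eta$. Now \eqref{balance} gives
$$
\int_\Omega v^{p-1}\gtrsim\int_GW\gtrsim|G|\gtrsim\frac{\varepsilon^N|E^*|}\eta.
$$
For small $\eta$, this contradicts \eqref{above}.
\hfill$\Box$

\end{document}
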